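\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheoremstyle{slant}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{slant}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\vv}{\mathfrak v}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\LARGE\bf Vector fields on $\mathfrak{gl}_{m|n}(\C)$-flag supermanifolds of arbitrary type}
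\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We determine the Lie superalgebra of holomorphic vector fields on every supermanifold of flags in $\C^{m|n}$, with no restriction on the flag type. For $m,n\ge 3$ it is $\mathfrak{pgl}_{m|n}(\C)$ outside two explicit families. In one of these families all holomorphic functions are constant, and yet the dimension of the Lie superalgebra exceeds $2^{mn}$.
\end{abstract}

\section{Introduction}

On a manifold of flags in $\C^n$ every holomorphic vector field comes from the action of $\GL_n(\C)$, so these fields form the Lie algebra $\mathfrak{pgl}_n(\C)$. This theorem of A.L.~Onishchik, see \cite{A}, raises the same question for the flag supermanifolds of Yu.I.~Manin \cite{Man}. We answer it completely for the series $\mathfrak{gl}_{m|n}(\C)$.

Let $m,n,r\ge 1$, $k=(k_1,\dots,k_r)$ and $l=(l_1,\dots,l_r)$. We write $\mathbf F^{m|n}_{k|l}$ for the supermanifold of flags
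$$
\C^{m|n}=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_r\supsetneq V_{r+1}=0,\qquad \dim V_s=k_s|l_s .
$$
For $r=1$ it is the super-Grassmannian $\Gr_{m|n,k|l}$. For a supermanifold $\M$, let $\M_0$ be the underlying manifold and $\vv(\M)$ the Lie superalgebra of holomorphic vector fields. We put $W_N=\Der\bigwedge(N)$.

The case $r=1$ is due to Onishchik, Serov and Bunegina; see \cite{B,O,OS2} and the summary in \cite[Theorem 3]{V2}. For $r>1$, E.G.~Vishnyakova \cite[Theorem 9]{V2} obtained $\vv(\mathbf F^{m|n}_{k|l})\simeq\mathfrak{pgl}_{m|n}(\C)$ under several restrictions on the type, and she also treated the types with $k_1|l_1=m|0$ or $0|n$. Her proof is an induction along the fibration over $\Gr_{m|n,k_1|l_1}$. It needs fibres without non-constant functions, whence the hypothesis
$$
k_s|l_s\ne k_{s-1}|0,\ \ 0|l_{s-1}\qquad (2\le s\le r).
$$
For $m,n\ge2$ this hypothesis alone excludes every supermanifold of complete flags. Further hypotheses exclude steps such as $1|q\supset 0|q-1$ and $1|q\supset 1|1$. The later overview in \cite{V3} records only the generic case as known. Split flag supermanifolds are the subject of the note \cite{OS1}. We have not been able to consult it, and it may overlap with the split cases 1 and 2 below.

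Instead of an induction on $r$, we study $\vv(\M)$ as a $\mathfrak{gl}_{m|n}(\C)$-module. If there are non-fundamental vector fields, then $\vv(\M)/\mathfrak{pgl}_{m|n}(\C)$ has a simple submodule. Its highest weight becomes a root or zero after a simple root is added. The same observation underlies the computation of Tanaka prolongations \cite{Y}. We combine it with finite dimensionality, by means of Serganova's odd reflections. Only four weights remain, and each is handled by a short matrix calculation.

Two families need a separate treatment. We say that $\mathbf F^{m|n}_{k|l}$ is of the {\it first kind} if $m|0$ or $0|n$ occurs among the dimensions $k_s|l_s$. We say that it is of the {\it second kind} if $m+n\ge3$ and the dimensions $k_s|l_s$, $0\le s\le r+1$, include one of the triples
\begin{equation}\label{triple}
1|n,\ \ 1|n-1,\ \ 0|n-1\qquad\text{or}\qquad m|1,\ \ m-1|1,\ \ m-1|0 .
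\end{equation}
The two families are disjoint. By \cite{V1}, non-constant holomorphic functions exist only on supermanifolds of the first kind.

Consider the $1$-forms $\omega=\sum f_{ij}(\xi)\,d\xi_{ij}$ in the entries of an odd $m\times n$ matrix $(\xi_{ij})$. Then $d\omega$ is a quadratic form in the commuting variables $d\xi_{ij}$. Let $\mathcal Z_{m,n}$ be the space of those $\omega$ for which $d\omega$ vanishes on all matrices of rank one. Our main result covers all flag types.

\begin{main}
Let $\M=\mathbf F^{m|n}_{k|l}$.
\begin{enumerate}
\item If $\M$ is of the first kind, then
$$
\vv(\M)\simeq W_{mn}\ltimes\Big(\bigwedge(mn)\otimes\vv(\M_0)\Big).
$$
\item Let $\M$ be of the second kind. If $m+n=3$, then $\M\simeq\Gr_{2|2,1|0}$, which falls under case 3. If $m+n\ge4$, then
$$
\vv(\M)\simeq\big(\vv(\N)\oplus\C\big)\ltimes\mathcal Z_{m,n}.
$$
Here $\N$ is obtained by omitting the middle member of the triple \eqref{triple}, and it falls under cases 3--5. The ideal $\mathcal Z_{m,n}$ is abelian, and its total dimension is
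\begin{equation}\label{dimZ}
2^{mn}-1+\sum_{a=1}^{n-1}\sum_{b=1}^{m-1}
\tbinom{m+a-1}{a+b}\tbinom{n+b-1}{a+b}\tbinom{a+b-1}{a}\tbinom{a+b-1}{b}.
\end{equation}
\end{enumerate}
Now let $\M$ be of neither kind.
\begin{enumerate}\setcounter{enumi}{2}
\item If $m=n=2$, then $\vv(\M)\simeq\mathfrak d\ltimes\mathfrak{psl}_{2|2}(\C)$. Here $\mathfrak d=\mathfrak{sl}_2(\C)$ if $k=l$ or if the numbers $k_s-l_s$ take both signs. Otherwise $\mathfrak d$ is a Borel subalgebra of $\mathfrak{sl}_2(\C)$.
\item If $\M$ is $\Gr_{1|N,0|N-1}$, $\Gr_{1|N,1|1}$, $\Gr_{N|1,N-1|0}$ or $\Gr_{N|1,1|1}$ with $N\ge3$, then $\vv(\M)\simeq W_N$.
\item In all other cases $\vv(\M)\simeq\mathfrak{pgl}_{m|n}(\C)$.
\end{enumerate}
\end{main}

For example, if $m,n\ge3$, exactly four of the $\binom{m+n}{m}$ types of complete flags admit non-fundamental vector fields. For $m=n=3$ the two types of the second kind give a Lie superalgebra of dimension $581$, whereas $\dim\mathfrak{pgl}_{3|3}(\C)=35$.

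Case 4 is known, and case 1 follows at once from a product decomposition given in \cite{V1}. Case 3 corrects \cite[Theorem 7]{V2}; the main theorem of \cite{V2} is not affected. At the end we also find all isomorphisms between the supermanifolds of case 5.

\section{Preliminaries}

\subsection{Flag supermanifolds}

We work with complex-analytic supermanifolds. Put $G=\GL_{m|n}(\C)$ and $\g=\mathfrak{gl}_{m|n}(\C)$, and let $E$ be the identity matrix. We label the standard basis $(e_a)$ of $\C^{m|n}$ by its weights: $\mu_1,\dots,\mu_m$ for the even vectors and $\lambda_1,\dots,\lambda_n$ for the odd ones. The matrix unit $E_{ab}$ has weight $a-b$. We write $\nu(a)$ for the coefficient of the label $a$ in a weight $\nu$.

The element $z=\diag(E_m,0)$ defines the grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. The space $\g_1$ consists of $m\times n$ matrices and has the basis $X_{ij}=E_{\mu_i\lambda_j}$. Put
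$$
\bar\g=\mathfrak{pgl}_{m|n}(\C)=\g/\langle E\rangle,\qquad \s=[\bar\g,\bar\g].
$$
For $m+n\ge3$ the ideal $\s$ is simple, contains $\g_{\pm1}$, and lies in every non-zero ideal of $\bar\g$, see \cite{Kac}.

Let $\M=\mathbf F^{m|n}_{k|l}$. There is a unique function $h$ from the labels onto $\{0,\dots,r\}$, non-decreasing along the $\mu_i$ and along the $\lambda_j$, such that
$$
V_s=\langle e_a : h(a)\ge s\rangle
$$
has dimension $k_s|l_s$. These subspaces form the base point $o\in\M_0$. The supergroup $G$ acts transitively on $\M$, and we have $\g=\p\oplus\n$, where
$$
\p=\langle E_{ab}: h(a)\ge h(b)\rangle,\qquad \n=\langle E_{ab}: h(a)<h(b)\rangle .
$$
Here $\p$ is the stabilizer of $o$, so $T_o\M=\g/\p\simeq\n$. For $m+n\ge3$ we regard $\bar\g$ as the subalgebra of fundamental fields in $\vv(\M)$.

The $\g$-module $\vv(\M)$ is finite dimensional. It is completely reducible over $\g_0$, because $\GL_m(\C)\times\GL_n(\C)$ acts on it. An eigenvalue of $\ad z$ is called a {\it degree}. The matrix $\diag(-E_m,E_n)$ acts on $\M$ as the parity automorphism, so a field of degree $d$ has parity $d\bmod 2$.

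We use two isomorphisms between flag supermanifolds in $\C^{m|n}$ and in $\C^{n|m}$. The first, $\sigma$, changes the parity. The second, $\tau$, takes annihilators in the dual space and then changes the parity. Each is compatible with an isomorphism $\mathfrak{gl}_{m|n}(\C)\to\mathfrak{gl}_{n|m}(\C)$. On weights, $\sigma$ interchanges the letters $\mu$ and $\lambda$, while
$$
\tau(\mu_i)=-\lambda_{m+1-i},\qquad \tau(\lambda_j)=-\mu_{n+1-j}.
$$
Thus $\sigma$ reverses degrees and $\tau$ preserves them. Up to signs and renumbering, $\tau$ acts on $\g_1$ by transposition. We call $\mathrm{id},\sigma,\tau,\sigma\tau$ the {\it symmetries}. They preserve each of the five cases of the main theorem.

\subsection{Homogeneous sheaves}

Let $\mathcal E$ be a $G$-equivariant locally free sheaf of finite rank on $\M$, and let $\mathfrak m$ be the maximal ideal at $o$. The fibre $\mathcal E_o/\mathfrak m\mathcal E_o$ is a $\p$-module, and the evaluation $w\mapsto w(o)$ is a map of $\p$-modules.

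\begin{lem}\label{value}
A global section $w$ of $\mathcal E$ with $\n w=0$ and $w(o)=0$ is zero.
\end{lem}

\begin{proof}
Suppose that $w$ vanishes at $o$ to exact order $d\ge1$. An element $X\in\n$ acts on the leading term of $w$ by differentiation along $X(o)$. The vectors $X(o)$ span $T_o\M$, so one of these derivatives is non-zero. This contradicts $\n w=0$. Hence the germ of $w$ at $o$ vanishes, and $w=0$ since $\M_0$ is connected.
\end{proof}

\subsection{Highest weights}

An {\it ordering} is a total order $\prec$ on the labels with $\mu_1\prec\dots\prec\mu_m$ and $\lambda_1\prec\dots\prec\lambda_n$. The root $a-b$ is positive if $a\prec b$, and simple if moreover $a,b$ are neighbours. The highest root $\gamma$ is the first label minus the last one. A {\it highest vector} is a non-zero weight vector killed by all positive root vectors.

The ordering with $\mu_m\prec\lambda_1$ is called {\it standard}. An ordering is {\it mixed} if neither $\mu_m\prec\lambda_1$ nor $\lambda_n\prec\mu_1$. A special role is played by the ordering
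\begin{equation}\label{special}
\mu_1\prec\dots\prec\mu_{m-1}\prec\lambda_1\prec\mu_m\prec\lambda_2\prec\dots\prec\lambda_n ,
\end{equation}
which is mixed for $m+n\ge3$. The symmetries act on orderings, with $\tau$ reversing the order. They preserve mixed orderings and positivity of roots. In addition, $\tau$ preserves the standard ordering and \eqref{special}.

In this subsection $L$ is a finite dimensional simple $\g$-module with integral highest weight $\nu$ for an ordering $\prec$. The weight $\nu$ is {\it dominant}: its coefficients are non-increasing along the $\mu_i$ and along the $\lambda_j$. We use the rule of odd reflections, see \cite[Chapter 1]{CW}:

\smallskip
{\sl Let $a\prec b$ be neighbours of different parity, and interchange them. If $\nu(a)+\nu(b)=0$, the highest vector of $L$ does not change. Otherwise the new highest weight is $\nu-a+b$.}

\begin{lem}\label{between}
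Suppose that $\nu(\lambda_j)=\nu(\lambda_{j+1})=c$. Then $\nu(\mu_i)=-c$ for every $\mu_i$ lying between $\lambda_j$ and $\lambda_{j+1}$. The same holds with $\mu$ and $\lambda$ interchanged.
\end{lem}

\begin{proof}
Move $\lambda_{j+1}$ to the left, one step at a time. At the first $\mu_i$ with $\nu(\mu_i)\ne-c$, the coefficient of $\lambda_{j+1}$ would become $c+1$. This contradicts dominance.
\end{proof}

\begin{lem}\label{root}
Let $\prec$ be mixed, and let $\nu$ be a root different from $\gamma$. Then, up to a symmetry, $\prec$ is the ordering \eqref{special} and $\nu=\lambda_1-\mu_m$. In particular, $\nu$ is positive.
\end{lem}

\begin{proof}
Write $\nu=a-b$. By dominance, $a$ is the first label of its parity and $b$ is the last label of its parity. Since $\nu\ne\gamma$, after applying $\tau$ we may assume that $a$ is not the first of all labels. After applying $\sigma$ we may assume that $a=\lambda_1$.

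The ordering is mixed, so $\mu_t\prec\lambda_1\prec\mu_{t+1}$ for some $t$. By Lemma \ref{between}, the coefficients of $\mu_t$ and $\mu_{t+1}$ are not both zero. Hence $b=\mu_{t+1}=\mu_m$.

Now interchange the neighbours $\mu_{m-1}$ and $\lambda_1$. The highest weight becomes $2\lambda_1-\mu_{m-1}-\mu_m$. By Lemma \ref{between}, any $\lambda_j$ lying between $\mu_{m-1}$ and $\mu_m$ must have coefficient $1$, so there is none. Thus the original ordering was \eqref{special}.
\end{proof}

\begin{lem}\label{list}
Let $\prec$ be mixed, and suppose that $\nu+\alpha$ is a root or zero for some simple root $\alpha$. Then, up to a symmetry, the highest vector of $L$ is also highest for the standard ordering, and one of the following holds:
\begin{itemize}
\item[\bf a)] $\nu=0$;
\item[\bf b)] $\nu=\lambda_1-\mu_m$;
\item[\bf c)] $\nu=\lambda_1+\lambda_2-\mu_{m-1}-\mu_m$, where $m,n\ge2$;
\item[\bf d)] $\nu=\lambda_1+\lambda_2-\lambda_n-\mu_m$, where $n\ge3$ and $\lambda_1\prec\mu_m\prec\lambda_2$.
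\end{itemize}
\end{lem}

\begin{proof}
If $\nu=0$, then $L$ is trivial. Let $\nu$ be a root. Then $\nu\ne\gamma$, because $\gamma+\alpha$ is neither a root nor zero. Lemma \ref{root} gives {\bf b}, and the interchange of $\lambda_1$ and $\mu_m$ does not change the highest vector.

In the remaining case $\nu$ is the sum of $-\alpha$ and a root, with no cancellation. So its positive coefficients add up to $2$ and its negative coefficients add up to $-2$. Writing $\alpha=a-b$, we have $a\prec b$ and $\nu(a)<0<\nu(b)$. By dominance, $a$ and $b$ have different parity. Applying $\sigma$, we may assume that $a=\mu_i$ and $b=\lambda_j$.

Call a pair $\lambda_q\prec\mu_p$ an {\it inversion}. Since $\mu_i\prec\lambda_j$, every inversion satisfies $q<j$ or $p>i$. Dominance gives the implications
\begin{align*}
q<j\ &\Longrightarrow\ q=1,\quad j=2,\quad \nu(\lambda_1)=\nu(\lambda_2)=1;\\
p>i\ &\Longrightarrow\ p=m,\quad i=m-1,\quad \nu(\mu_{m-1})=\nu(\mu_m)=-1 .
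\end{align*}
If only the first inequality holds, then $\mu_p$ lies between $\lambda_1$ and $\lambda_2$. If only the second holds, then $\lambda_q$ lies between $\mu_{m-1}$ and $\mu_m$. By Lemma \ref{between}, in all cases
$$
\nu(\lambda_q)=1,\qquad \nu(\mu_p)=-1 .
$$
Therefore the inversions can be removed one by one without changing the highest vector.

Since $\prec$ is mixed, there is at least one inversion. Applying $\tau$, we may assume that it has $q<j$. Then the positive part of $\nu$ is $\lambda_1+\lambda_2$, and $\nu(\mu_p)=-1$. Dominance leaves the weights in {\bf c} and {\bf d}. In case {\bf d} we must have $i=p=m$, so $\lambda_1\prec\mu_m\prec\lambda_2$.
\end{proof}

\section{Vector fields on flag supermanifolds}

\subsection{Two known results}

The only earlier computation of vector fields on a flag supermanifold that we need is the following theorem of Onishchik and Serov, see \cite{O} and \cite[Theorem 3]{V2}.

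\begin{theorem}\label{Wn}
For $n\ge3$ we have $\vv(\Gr_{1|n,0|n-1})\simeq W_n$.
\end{theorem}

The four super-Grassmannians in case 4 of the main theorem are the images of this one under the symmetries.

We also need the derivations of $\s=\mathfrak{psl}_{2|2}(\C)$, see \cite{Kac}. For $m=n=2$ let $\beta=\mu_1+\mu_2-\lambda_1-\lambda_2$. This is the supertrace, so it is a character of $\g$. We have
\begin{equation}\label{der}
\Der\s=\mathfrak{sl}_2(\C)\ltimes\s=\bar\g\oplus\langle D_+,D_-\rangle,\qquad \mathfrak{sl}_2(\C)=\langle D_-,\ad z,D_+\rangle .
\end{equation}
The even derivation $D_\pm$ has weight $\pm\beta$. It kills $\s_{\bar0}$ and $\g_{\pm1}$, and it maps $\g_{\mp1}$ isomorphically onto $\g_{\pm1}$.

\subsection{The main case}

In this subsection $\M$ is of neither kind, so $m+n\ge3$. We put $\vv=\vv(\M)$.

We fix a mixed ordering along which $h$ is non-decreasing. Such an ordering exists. Indeed, suppose that $h$ is non-decreasing along a non-mixed ordering, say the standard one. Then $h(\mu_m)=h(\lambda_1)$, since $\M$ is not of the first kind, and we can take \eqref{special}. All roots of $\n$ are positive for the fixed ordering.

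\begin{prop}\label{socle}
Every highest vector in $\vv$ is proportional to the root vector $E_\gamma$. Consequently:
\begin{enumerate}
\item every non-zero $\g$-submodule of $\vv$ contains $\s$;
\item a field of degree $\le0$ that commutes with $\g_1$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be a highest vector of weight $\nu$. By Lemma \ref{value} we have $v(o)\ne0$, so $\nu$ is a root of $\n$. If $\nu=\gamma$, then for a suitable $c$ the field $v-cE_\gamma$ vanishes at $o$. It commutes with $\n$, and hence it is zero.

Suppose that $\nu\ne\gamma$. Apply Lemma \ref{root} to the simple quotient of the module generated by $v$. We may then assume that the ordering is \eqref{special} and that $\nu=\lambda_1-\mu_m$. Thus $h(\lambda_1)<h(\mu_m)$.

If $m\ge2$ and $h(\mu_{m-1})=h(\lambda_1)$, then $E_{\mu_{m-1}\lambda_1}$ belongs to $\p$ and kills $v$. But it sends $v(o)$ to a non-zero multiple of $E_{\mu_{m-1}\mu_m}$ in $\g/\p$, a contradiction. In the same way, using $E_{\mu_m\lambda_2}$, we exclude $h(\mu_m)=h(\lambda_2)$ when $n\ge2$. So each of the values $h(\lambda_1)$, $h(\mu_m)$ is taken only once. The flag $o$ therefore has members of dimensions $1|n$, $1|n-1$ and $0|n-1$, contrary to our assumption on $\M$.

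A non-zero submodule contains a highest vector. Hence it contains $E_\gamma$ and the ideal $\s$ generated by $E_\gamma$. Finally, let $v$ have degree $\le0$ and commute with $\g_1$. The submodule generated by $v$ is $U(\g_{-1})U(\g_0)v$, which lies in degrees $\le0$. It does not contain $\g_1\subset\s$, so it is zero.
\end{proof}

For $(m,n)\ne(2,2)$ we put $\mathfrak a=\bar\g$. For $m=n=2$ we let $\mathfrak a$ be the normalizer of $\s$ in $\vv$. The centralizer of $\s$ is a submodule that does not contain $\s$, so it is zero. Thus for $m=n=2$ we have
\begin{equation}\label{norm}
\bar\g\subset\mathfrak a\subset\Der\s .
\end{equation}
In all cases $\mathfrak a$ is a $\g$-submodule, and it coincides with $\bar\g$ in degrees $-1,0,1$.

\begin{theorem}\label{generic}
Let $\M$ be of neither kind, and not one of the super-Grassmannians of case 4. Then $\vv(\M)=\mathfrak a$.
\end{theorem}

\begin{proof}
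Suppose that $\vv/\mathfrak a$ has a simple submodule $L$, with highest weight $\nu$. Lift $L$ to a $\g_0$-submodule of $\vv$, and let $v$ be the lift of the highest vector. Since $v\notin\bar\g$, Proposition \ref{socle} shows that $[E_\alpha,v]\ne0$ for some simple root $\alpha$. This bracket lies in $\mathfrak a$, so $\nu+\alpha$ is a weight of $\mathfrak a$.

If $m=n=2$ and $\nu+\alpha=\pm\beta$, then the twist of $L$ by the character $\mp\beta$ has highest weight $-\alpha$. This is impossible by Lemma \ref{root}. Hence $\nu+\alpha$ is a root or zero, and we may assume that $L$ is as in Lemma \ref{list}. In particular, $v$ has degree $\le0$, and we have a linear map
$$
\varphi:\g_1\to\mathfrak a,\qquad \varphi(X)=[X,v].
$$
Since $\g_1$ is odd and abelian,
\begin{equation}\label{cocycle}
[X,\varphi(X')]+[X',\varphi(X)]=0\qquad\text{for all }X,X'\in\g_1 .
\end{equation}
By Proposition \ref{socle}, the map $\varphi$ is non-zero. It remains non-zero if we add to $v$ any element of $\bar\g$ of the same degree.

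\medskip
\noindent{\bf Case a.} Here $v$ commutes with $\g_0$. Hence $\varphi$ is a $\g_0$-endomorphism of the simple module $\g_1$, that is, a scalar. Adding a multiple of $z$ to $v$, we get $\varphi=0$, a contradiction.

\medskip
\noindent{\bf Case b.} Applying $\tau$, we may assume that $m\le n$. The $\g_0$-module generated by $v$ is isomorphic to $\g_{-1}$. Write its elements as $v_Y$, where $Y$ is an $n\times m$ matrix. The bilinear map $(X,Y)\mapsto[X,v_Y]$ is $\g_0$-equivariant and takes values in $\bar\g_0\simeq\mathfrak{sl}_m\oplus\mathfrak{sl}_n\oplus\C z$. Since $\g_1\otimes\g_{-1}\simeq\mathfrak{gl}_m\otimes\mathfrak{gl}_n$, there are constants $c_1,c_2,c_3$ such that
$$
[X,v_Y]=\diag(c_1XY,\,c_2YX)+c_3\operatorname{tr}(XY)\,z .
$$
Replace $v_Y$ by $v_Y-c_2Y$. Then $\varphi(X)=\diag(A(X),0)$, where the $m\times m$ matrix $A(X)$ depends linearly on $X$. Equation \eqref{cocycle} with $X'=X$ gives $A(X)X=0$. So $A(X)=0$ for all $X$ of rank $m$. These matrices are dense in $\g_1$, and $\varphi=0$, a contradiction.

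\medskip
\noindent{\bf Case c.} First let $m=n=2$. Then $\nu=-\beta$, the module $L$ is one-dimensional, and $v$ is even. Therefore $[\s_{\bar1},v]\subset\mathfrak a_{\bar1}=\s_{\bar1}$. As $\s_{\bar1}$ generates $\s$, we get $v\in\mathfrak a$, a contradiction.

Otherwise, applying $\tau$, we may assume that $m\ge3$. The map $\varphi$ takes values in $\g_{-1}$. The sum $\mu_1-\lambda_j+\nu$ is not a weight of $\g_{-1}$, so $\varphi(X_{1j})=0$ for all $j$. By \eqref{cocycle}, each $Y\in\varphi(\g_1)$ satisfies $[X_{1j},Y]=0$ in $\bar\g$. In other words, the matrix $\diag(X_{1j}Y,\,YX_{1j})$ is scalar. The first row of $X_{1j}Y$ is the $j$-th row of $Y$, and its other rows vanish. Hence all rows of $Y$ vanish, and again $\varphi=0$.

\medskip
\noindent{\bf Case d.} The map $\varphi$ takes values in $\bar\g_0$. Comparing weights, we get
$$
\varphi(X_{m1})=c_1E_{\lambda_2\lambda_n},\qquad \varphi(X_{m2})=c_2E_{\lambda_1\lambda_n},
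$$
and $\varphi(X_{ij})=0$ for all other $i,j$. If $m\ge2$, then \eqref{cocycle} for the pairs $(X_{m1},X_{12})$ and $(X_{m2},X_{11})$ gives $c_1X_{1n}=c_2X_{1n}=0$. So $\varphi=0$, a contradiction.

Thus $m=1$. Now \eqref{cocycle} for $(X_{11},X_{12})$ gives $c_1+c_2=0$, so both constants are non-zero. The ordering is $\lambda_1\prec\mu_1\prec\lambda_2\prec\dots\prec\lambda_n$, whence $h(\lambda_1)=0$ and $h(\lambda_n)=r$.

Since $\nu$ is not a root, $v(o)=0$. Consequently $\varphi(X)$ vanishes at $o$ for every $X\in\g_1\cap\p$. From $X_{11}\in\p$ we get $E_{\lambda_2\lambda_n}\in\p$, that is, $h(\lambda_2)=r$. From $E_{\lambda_1\lambda_n}\notin\p$ we get $X_{12}\notin\p$, that is, $h(\mu_1)<r$. Finally $h(\mu_1)=h(\lambda_1)$, because $\M$ is not of the second kind. Therefore $r=1$ and $\M=\Gr_{1|n,0|n-1}$, which we have excluded.
\end{proof}

\subsection{The exceptional cases}

\subsubsection{Flags in $\C^{2|2}$}

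Let $m=n=2$. We regard $\p\cap\s$ as the subalgebra of fields in $\s$ that vanish at $o$. Denote by $\mathfrak d$ its stabilizer in the subalgebra $\mathfrak{sl}_2(\C)$ of \eqref{der}. It contains $\ad z$, so it is spanned by $\ad z$ and those $D_\pm$ that it contains.

\begin{lem}\label{lemd}
For any flag type in $\C^{2|2}$, the action of $\s$ on $\M$ extends to an effective action of $\mathfrak d\ltimes\s$. Moreover, $D_+\notin\mathfrak d$ if and only if $k\ne l$ and $k_s\le l_s$ for all $s$. Similarly, $D_-\notin\mathfrak d$ if and only if $k\ne l$ and $k_s\ge l_s$ for all $s$.
\end{lem}

\begin{proof}
We use the description of Lie supergroups by Harish-Chandra pairs \cite{V4}. Let $S$ be the supergroup with Lie superalgebra $\s$ and underlying group $\operatorname{SL}_2(\C)\times\operatorname{SL}_2(\C)$. It acts transitively on $\M$, so $\M=S/S_o$. The connected subgroup of $\operatorname{SL}_2(\C)$ with Lie algebra $\mathfrak d$ acts on $S$ by automorphisms. They are trivial on the underlying group and preserve $\p\cap\s$. Hence they preserve $S_o$ and act on $\M$. The resulting action of $\mathfrak d\ltimes\s$ is effective, because every non-zero ideal of this superalgebra contains $\s$.

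Put $i'=3-i$. The derivation $D_+$ sends $E_{\lambda_j\mu_i}$ to a non-zero multiple of $E_{\mu_{i'}\lambda_{j'}}$. Thus $D_+\notin\mathfrak d$ exactly when
$$
h(\mu_i)\le h(\lambda_j)\quad\text{and}\quad h(\mu_{i'})<h(\lambda_{j'})
$$
for some $i,j$. This means that $h(\mu_1)\le h(\lambda_1)$ and $h(\mu_2)\le h(\lambda_2)$, with at least one strict inequality. Since $k_s$ and $l_s$ count the even and the odd labels with $h\ge s$, this is the stated condition. For $D_-$ apply $\sigma$.
\end{proof}

\begin{theorem}\label{twotwo}
If $m=n=2$ and $\M$ is of neither kind, then $\vv(\M)\simeq\mathfrak d\ltimes\s$.
\end{theorem}

\begin{proof}
By Theorem \ref{generic} and \eqref{norm} we have $\bar\g\subset\vv(\M)\subset\Der\s$. A field of weight $\pm\beta$ vanishes at $o$, since $\pm\beta$ is not a root. So it preserves $\p\cap\s$. This gives $\vv(\M)\subset\mathfrak d\ltimes\s$, and Lemma \ref{lemd} gives equality.
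\end{proof}

\noindent{\bf Remark.} The supermanifolds $\mathbf F^{2|2}_{(1,1)|(2,1)}$ and $\mathbf F^{2|2}_{(1,0)|(2,1)}$ thus carry the non-fundamental field $D_-$, contrary to \cite[Theorem 7]{V2}. The discrepancy comes from a sign. The proof given there lists the fundamental fields
$$
-\xi_1\partial_{\xi_2}-\partial_y,\qquad \xi_2\partial_x+y\partial_\eta,\qquad \xi_1\partial_x-\partial_\eta
$$
for $E_{34}$, $E_{42}$ and $E_{32}$. The bracket of the first two is not proportional to the third. Changing the sign of $\partial_y$ repairs this and removes the contradiction on which that proof rests.

\subsubsection{Supermanifolds of the first kind}

For a vector bundle $\mathbf E$ on $\M_0$ with sheaf of sections $\mathcal E$, we put $\Pi\mathbf E=(\M_0,\bigwedge\mathcal E^*)$. The matrices $E+\Xi$, where $\Xi=(\xi_{ij})$ is an odd $m\times n$ block, form an abelian subsupergroup of $G$. It is isomorphic to $\C^{0|mn}$ and has Lie superalgebra $\g_1$.

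\begin{theorem}\label{first}
If $\M$ is of the first kind, then $\vv(\M)\simeq W_{mn}\ltimes(\bigwedge(mn)\otimes\vv(\M_0))$.
\end{theorem}

\begin{proof}
We recall the product decomposition from \cite{V1}. We may assume that the flag has a member of dimension $0|n$. Then $\n_{\bar1}=\g_1$. The morphism
$$
\C^{0|mn}\times\M_0\to\M,\qquad (\Xi,F)\mapsto(E+\Xi)F,
$$
is the identity on underlying manifolds. Its differential is bijective at $o$, and hence everywhere by $\GL_m(\C)\times\GL_n(\C)$-equivariance. So it is an isomorphism. The formula follows, since holomorphic functions on $\M_0$ are constant.
\end{proof}

Here $\M_0$ is a product of two flag manifolds. Thus $\vv(\M_0)=\mathfrak{pgl}_m(\C)\oplus\mathfrak{pgl}_n(\C)$, where a summand is omitted if the corresponding factor is a point.

\subsubsection{Supermanifolds of the second kind}

Applying a symmetry, we assume that $m\le n$ and that the flag contains subspaces $U_+\supset U\supset U_-$ of dimensions $1|n$, $1|n-1$ and $0|n-1$. Then $n\ge2$. Let $\N$ be the flag supermanifold obtained by omitting $U$. It has the same underlying manifold $\M_0$. It is of neither kind, since its flags have a quotient $U_+/U_-$ of dimension $1|1$, whereas for both kinds every quotient $V_s/V_{s+1}$ is purely even or purely odd.

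At a point $F\in\M_0$ we have
$$
U_+=\C x\oplus\C^{0|n},\qquad U_-=\operatorname{Ker}y,
$$
where $x\in\C^{m|0}$ and $y\in(\C^{0|n})^*$ are defined up to scalars. The lines $\C\,x\otimes y$ form a line subbundle $\mathbf K$ of the trivial bundle $\M_0\times\g_1$. Let $\mathbf Q$ be the quotient bundle.

\begin{lem}\label{split}
We have $\M\simeq\Pi(\mathbf Q\oplus\mathbf K^*)$ and $\N\simeq\Pi\mathbf Q$. The projection $\M\to\N$ corresponds to the projection onto $\mathbf Q$.
\end{lem}

\begin{proof}
The fibre of $\mathbf K^*$ at $F$ is $\operatorname{Hom}(\C x,\C^{0|n}/\operatorname{Ker}y)$. For an odd point $\eta$ of this fibre, let $F_\eta$ be the flag obtained from $F$ by replacing $U/U_-$ with the graph of $\eta$. Consider the morphism
$$
(F,\Xi,\eta)\longmapsto(E+\Xi)F_\eta\in\M .
$$

For an odd parameter $t$, the matrix $E+t\,x\otimes y$ fixes $F_\eta$. Indeed, it acts trivially on $U_-$ and on $\C^{m|n}/U_+$. Also, choose $e\in\C^{0|n}$ with $y(e)=1$ and regard $\eta$ as an odd scalar. Since $\eta^2=0$, our matrix multiplies the vector $x+\eta e$ by $1\pm t\eta$. Hence the morphism descends to $\Pi(\mathbf Q\oplus\mathbf K^*)\to\M$.

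This morphism is the identity on $\M_0$ and is $\GL_m(\C)\times\GL_n(\C)$-equivariant. At $o$ the fibre of $\mathbf K$ is $\C X_{m1}$. The odd roots of $\n$ are the roots $\mu_i-\lambda_j$ with $(i,j)\ne(m,1)$, together with $\lambda_1-\mu_m$. So the differential at $o$ is bijective, and the morphism is an isomorphism. Omitting $U$ and $\eta$, we get the statement for $\N$.
\end{proof}

Let $\eta$ now denote a local linear coordinate on the fibres of $\Pi\mathbf K^*$. The field $\varepsilon=\eta\,\partial_\eta$ is globally defined. Locally every vector field on $\M$ has the form
$$
f\partial_\eta+(u+g\,\varepsilon)+\eta u',\qquad f,g\in\OO_\N,\quad u,u'\in\mathcal T_\N,
$$
where $\mathcal T_\N$ is the tangent sheaf. The three summands are eigenvectors of $\ad\varepsilon$ with eigenvalues $-1,0,1$. So $\vv(\M)=\vv^{-1}\oplus\vv^0\oplus\vv^1$.

Let $\mathcal L$ be the sheaf of fields $f\partial_\eta$. Up to parity, it is the pull-back of $\mathbf K^*$ to $\N$. It consists of the $\OO_\N$-linear derivations that map $\OO_\M$ into $\OO_\N$, and therefore it is $G$-equivariant. Its fibre at $o$ has weight $\lambda_1-\mu_m$. We have
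$$
\vv^{-1}=H^0(\N,\mathcal L),\qquad \vv^1=H^0(\N,\mathcal T_\N\otimes\mathcal L^*),
$$
and an exact sequence
\begin{equation}\label{seq}
0\to H^0(\N,\OO_\N)\,\varepsilon\to\vv^0\to\vv(\N).
\end{equation}

The next lemma is an instance of the relation between cohomology of flag supervarieties and determinantal syzygies found by Sam and Snowden \cite{SS}.

\begin{lem}\label{minus}
We have $H^0(\N,\OO_\N)=\C$ and $\vv^{-1}\simeq\mathcal Z_{m,n}$. The dimension of $\mathcal Z_{m,n}$ is given by \eqref{dimZ}.
\end{lem}

\begin{proof}
Let $R_p$ be the space of polynomials of bidegree $(p,p)$ in $(x,y)$. It is the space of sections of $(\mathbf K^*)^{\otimes p}$ on $\M_0$. The sum $R=\bigoplus R_p$ is the coordinate ring of the variety of matrices of rank $\le1$. By Lemma \ref{split}, the sheaf $\OO_\N$ is the kernel of
$$
\delta=\sum_{i,j}x_iy_j\frac{\partial}{\partial\xi_{ij}}
$$
in $\bigwedge(\xi)\otimes\OO_{\M_0}$. Hence $H^0(\N,\OO_\N)$ and $H^0(\N,\mathcal L)$ are the kernels of $\delta$ in $\bigwedge(\xi)\otimes R_0$ and in $\bigwedge(\xi)\otimes R_1$.

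The first kernel is $\C$, because the products $x_iy_j$ are linearly independent. Substituting $d\xi_{ij}=x_iy_j$, we identify the second kernel with $\mathcal Z_{m,n}$.

The complex $(\bigwedge(\xi)\otimes R,\delta)$ is the Koszul complex of $R$ over $P=\operatorname{Sym}(\g_1^*)$. So $\mathcal Z_{m,n}$ contains $\delta\bigwedge(\xi)\simeq\bigwedge(\xi)/\C$, of dimension $2^{mn}-1$, and the quotient is $\bigoplus_p\operatorname{Tor}^P_p(R,\C)_{p+1}$. By Lascoux's theorem, see \cite{L} and \cite[Section 6.1]{W}, this linear strand is isomorphic as a vector space to
$$
\bigoplus_{a,b\ge1}S_{(a,1^b)}\C^m\otimes S_{(b,1^a)}\C^n ,
$$
where $S$ denotes a Schur functor. It remains to use $\dim S_{(a,1^b)}\C^m=\binom{m+a-1}{a+b}\binom{a+b-1}{b}$.
\end{proof}

\begin{lem}\label{plus}
If $m+n\ge4$, then $\vv^1=0$.
\end{lem}

\begin{proof}
In this proof $h$, $\p$ and $\n$ refer to $\N$. The function $h$ is non-decreasing along the ordering \eqref{special}, and $h(\lambda_1)=h(\mu_m)$.

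Suppose that the $\g$-module $H^0(\N,\mathcal T_\N\otimes\mathcal L^*)$ has a simple submodule. Let $w$ be its highest vector, of weight $\nu$. By Lemma \ref{value}, $w(o)\ne0$. So, up to a scalar,
$$
w(o)=E_{ab}\otimes1,\qquad h(a)<h(b),\qquad \nu=a-b+\mu_m-\lambda_1 .
$$
The element $E_{\lambda_1\mu_m}\in\p$ kills $w$, and hence it kills $w(o)$. Therefore $a\ne\mu_m$ and $b\ne\lambda_1$.

Let $a=\lambda_1$. Then $\nu=\mu_m-\lambda_j$ with $j\ge2$. Dominance gives $m=1$ and $j=n\ge3$. Thus $\nu(\lambda_1)=\nu(\lambda_2)=0$ and $\nu(\mu_1)=1$, contrary to Lemma \ref{between}.

Let $a\ne\lambda_1$. Then $\nu(\lambda_1)=-1$, and dominance gives $n=2$ and $b=\lambda_2$. Since $m\le n$ and $m+n\ge4$, we have $m=2$. It follows that $a=\mu_1$ and $\nu=\beta$. The simple module is then one-dimensional, so $E_{\lambda_1\mu_1}\in\p$ kills $w$. But this element sends $w(o)$ to $E_{\lambda_1\lambda_2}\otimes1\ne0$, a contradiction.
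\end{proof}

\begin{theorem}\label{second}
Let $\M$ be of the second kind. If $m+n=3$, then $\M\simeq\Gr_{2|2,1|0}$. If $m+n\ge4$, then
$$
\vv(\M)\simeq\big(\vv(\N)\oplus\C\varepsilon\big)\ltimes\mathcal Z_{m,n}.
$$
The ideal $\mathcal Z_{m,n}=H^0(\N,\mathcal L)$ is abelian. The field $\varepsilon$ acts on it by $-1$, and $\vv(\N)$ acts on it through the action on $\mathcal L$ constructed in the proof.
\end{theorem}

\begin{proof}
If $m=1$ and $n=2$, then $\M_0=\mathbb{CP}^1$ and $\mathbf Q\simeq\mathbf K^*\simeq\OO(1)$. By Lemma \ref{split}, $\M$ is the projective superspace $\mathbb{CP}^{1|2}=\Gr_{2|2,1|0}$.

Let $m+n\ge4$. By Lemmas \ref{minus} and \ref{plus}, $\vv(\M)=\vv^0\ltimes\mathcal Z_{m,n}$. By \eqref{seq}, the kernel of $\vv^0\to\vv(\N)$ is the central subalgebra $\C\varepsilon$. It is therefore enough to lift the action of $\vv(\N)$ on $\N$ to an action on $\M$. Indeed, the $\vv^0$-components of the lifted fields then form a subalgebra complementary to $\C\varepsilon$. By Theorems \ref{Wn}, \ref{generic} and \ref{twotwo}, there are three possibilities.

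If $\vv(\N)=\bar\g$, we take the fundamental fields on $\M$.

If $m=n=2$, then Lemma \ref{lemd} gives $\mathfrak d=\langle\ad z,D_-\rangle$ for both $\M$ and $\N$. The actions of $\mathfrak d\ltimes\s$ constructed there are compatible with the projection $\M\to\N$.

Finally, let $\N=\Gr_{1|n,0|n-1}$ with $n\ge3$, so that $\M_0=\mathbb{CP}^{n-1}$. Put $x=1$ and $y_j=d\xi_j$. Then $\delta$ is the de Rham differential on $\C^{0|n}$; compare \cite{O}. The superalgebra $W_n$ acts on forms by Lie derivatives. These derivations preserve the degree in $y$ and supercommute with $\delta$. Hence they act on the sheaves $\bigwedge(\xi)\otimes\OO(p)$, $p\in\mathbb Z$, and preserve the kernels of $\delta$. For $p=0$ and $p=-1$ these kernels are $\OO_\N$ and $\mathcal L^*$. So $W_n$ acts by derivations on $\OO_\M=\OO_\N\oplus\mathcal L^*$. Its action on $\N$ is non-trivial, because $\mathfrak{gl}_n(\C)\subset W_n$ acts non-trivially on $\M_0$. Since $W_n$ is simple, Theorem \ref{Wn} shows that it maps isomorphically onto $\vv(\N)$.
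\end{proof}

\subsection{Main result}

\begin{proof}[Proof of the main theorem]
Case 1 is Theorem \ref{first}. Case 2 is Theorem \ref{second} together with Lemma \ref{minus}. Case 3 follows from Theorem \ref{twotwo} and Lemma \ref{lemd}. Case 4 is Theorem \ref{Wn}, and case 5 is Theorem \ref{generic}.
\end{proof}

The theorem also determines the automorphisms in the non-exceptional case.

\begin{cor}
Let $\M$ and $\M'$ be flag supermanifolds belonging to case 5. Every isomorphism $f:\M\to\M'$ is the composition of a symmetry and an element of $\GL_m(\C)\times\GL_n(\C)$. In particular, $\M\simeq\M'$ if and only if their types are related by a symmetry. The group $\operatorname{Aut}\M$ has the normal subgroup $(\GL_m(\C)\times\GL_n(\C))/\C^*$, and the quotient is the group of symmetries that fix the type of $\M$.
\end{cor}

\begin{proof}
By the main theorem, $f$ induces an isomorphism $f_*:\bar\g\to\bar\g'$. The centre of $\bar\g_0$ is $\C z$, and $\ad z$ has the eigenvalues $0,\pm1$. Hence $f_*z=\pm z'$. Composing with $\sigma$ if necessary, we get $f_*z=z'$ and $f_*\g_1=\g_1'$.

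The matrices of rank one form the unique closed orbit of the even group in $\mathbb P(\g_1)$, so $f_*$ preserves them. A linear isomorphism with this property has the form $X\mapsto AXB$ or $X\mapsto AX^TB$. After composing with $\tau$, if necessary, and with an element of the even group, we may assume that $\bar\g'=\bar\g$ and that $f_*$ is the identity on $\g_1$.

For $Y$ in $\bar\g_0$, and then for $Y$ in $\g_{-1}$, the field $f_*Y-Y$ commutes with $\g_1$. By Proposition \ref{socle} it is zero, so $f_*=\mathrm{id}$. The flags $o$ and $f(o)$ therefore have the same stabilizer in $\g$. A flag is the chain of subspaces invariant under its stabilizer, so $\M'=\M$ and $f(o)=o$. Since $G$ is connected, $f$ is $G$-equivariant, and hence $f=\mathrm{id}$.

The group $(\GL_m(\C)\times\GL_n(\C))/\C^*$ acts faithfully on $\g_1$ and fixes $z$. The symmetries $\sigma$ and $\sigma\tau$ send $z$ to $-z$. If $\tau$ fixes the type, then $m=n\ge3$, and transposition is not of the form $X\mapsto AXB$. So no non-trivial symmetry lies in this group, which proves the last assertion.
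\end{proof}

\end{document}
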